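# Universal Correlations of Spectral Determinants for Randomly Glued Copies of a Scatterer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We glue $n$ copies of a fixed time-reversal invariant scatterer along their openings, pairing the copies at random. The scatterer is deterministic and may have any finite number of channels. Under two explicit non-degeneracy conditions, and at every energy where the mean level density is positive, we prove that all even-order correlation functions of the spectral determinant converge to those of the Gaussian orthogonal ensemble as $n\to\infty$. With weak magnetic fluxes, the autocorrelation function converges to the orthogonal–unitary crossover formula of Kettemann, Klakow and Smilansky, with an explicit crossover parameter. No diagonal or semiclassical approximation is made. The main step is an inequality for fermionic Gaussian states, which controls the saddle point integral globally. The result applies to Sinai billiards coupled through any finite number of generic modes.

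## I. Introduction

A basic problem of quantum chaos is to derive the predictions of random matrix theory (RMT) from the dynamics. Kettemann, Klakow and Smilansky (KKS) [1] posed it for the autocorrelation function of the spectral determinant. They computed this function across the transition from the Gaussian orthogonal ensemble (GOE) to the unitary one (GUE), complementing the circular ensemble results of [2]. They then evaluated it semiclassically from a secular function $\det(1-S(E))$. Their diagonal approximation gave the unitary answer, but failed to give the orthogonal one.

Correlations between periodic orbits were later shown to supply the missing terms, at a formal level [3]. Nonnenmacher and Zirnbauer [4] sought an average around a given quantum map from which universality would follow. They found that the saddle point expansion has no large parameter and can give wrong answers. For quantum graphs there are exact formulae for the secular coefficients, which often deviate from RMT [5].

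The universal limits are known for Gaussian matrices [6], and in various cases for Wigner, band and sparse matrices with independent entries [7]. For determinants built from fixed matrix coefficients and Haar unitaries, there are limit theorems away from the spectrum [8]. Recent work gives a local law for random lifts of graphs [9] and GOE level statistics for random regular graphs [10]. Such results do not determine moments of the determinant, which depend on the entire spectrum and on rare samples.

Here we derive the RMT expressions rigorously from a deterministic multichannel scattering matrix. We take $n$ copies of a cell with $d$ openings and, for each $j$, join the $j$-th openings in random pairs. For a billiard this is unfolding by reflection, as in the construction of isospectral drums [11]. The average leaves the classical motion inside the cell unchanged.

Let $Z$ be the secular function and $\rho$ the mean level density per cell. The basic object is

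$$C_n(\omega)=\frac{\big\langle Z\big(E+\frac{\omega}{2n\rho}\big)\,Z\big(E-\frac{\omega}{2n\rho}\big)\big\rangle}{\langle Z(E)^2\rangle},\tag{1}$$

where the brackets denote the average over gluings. We show that $C_n$ tends to the GOE function, and in a weak magnetic field to the KKS crossover function. We also obtain the asymptotics of products of any even number of determinants, Eq. (22).

Two cases show that some hypotheses are needed. If the cell consists of two uncoupled parts, $Z$ factorizes. If waves never branch, the system is a collection of rings. Conditions (A) and (B) below exclude these situations.

Section II collects the RMT expressions. Section III contains the derivation, and Section IV verifies the hypotheses for billiards.

## II. Random Matrix Expressions for the Correlation Functions

For $r$ determinants we use the $2r\times2r$ matrices

$$\Omega=1_r\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \tau=1_r\otimes\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \hat\omega={\rm diag}(\omega_1,\dots,\omega_r)\otimes1_2 .$$

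The group $Sp(2r)$ consists of the unitary $u$ with $u\Omega u^T=\Omega$. Let $\mathcal P_k$ project on the first $2k$ coordinates. The matrices $\mathcal P=u\mathcal P_ku^{-1}$ form the quaternionic Grassmannian $\mathcal G_{k,r}$, which is connected and has dimension $4k(r-k)$.

For $r=2q$, put $Q=2\mathcal P-1$ and define

$$I_q(\omega_1,\dots,\omega_{2q};t)=\int_{\mathcal G_{q,2q}}d\mathcal P\,\exp\Big(\frac{i\pi}2{\rm Tr}\,\hat\omega Q-\frac{t^2}{16}\|[\tau,Q]\|_2^2\Big).\tag{2}$$

Here $d\mathcal P$ is the invariant probability measure and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. This is the sigma model of [1], written for $2q$ determinants. At $t=0$ it is the normalized bulk limit of the GOE correlation function of $2q$ characteristic polynomials [6].

For $q=1$ we have $Q=\sum_{l=1}^5 m_l\gamma_l$, with five anticommuting matrices $\gamma_l$ and $m$ uniform on $S^4$. Three of the $\gamma_l$ commute with $\tau$ and two anticommute with it. The first three components of $m$ are uniformly distributed in the unit ball. If their length is $\lambda$ and $\omega_{1,2}=\pm\omega/2$, the exponent in (2) is $i\pi\omega m_1-t^2(1-\lambda^2)$. The normalized function is therefore

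$$C(\omega;t)=\frac{\int_0^1\lambda\sin(\pi\omega\lambda)\,e^{t^2\lambda^2}d\lambda}{\pi\omega\int_0^1\lambda^2e^{t^2\lambda^2}d\lambda}.\tag{3}$$

This is the KKS crossover formula. It equals $3(\sin\pi\omega-\pi\omega\cos\pi\omega)/(\pi\omega)^3$ at $t=0$ and tends to $\sin\pi\omega/\pi\omega$ as $t\to\infty$.

## III. Scattering Theory

### A. The Glued Systems

The cell has $d\ge3$ openings. Opening $j$ carries $\Lambda_j$ channels, and $\Lambda=\sum_j\Lambda_j$. Subscripts $i,j$ on matrices refer to the corresponding blocks. A *block subspace* is one of the form $\bigoplus_jN_j$ with $N_j\subset\mathbb C^{\Lambda_j}$.

The cell is described by a symmetric $\Lambda\times\Lambda$ reaction matrix $K(z)$. It is meromorphic, real on the real axis, and has ${\rm Im}\,K>0$ for ${\rm Im}\,z>0$. Its derivative $\dot K$ is then positive definite at regular real points. The scattering matrix is $S=(1+iK)(1-iK)^{-1}$.

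For even $n$, choose $d$ independent uniform perfect matchings of the $n$ copies. If $u$ and $v$ are paired in the $j$-th matching, put $(J_j)_{uv}=\overline{(J_j)_{vu}}=e^{i\alpha}$. All other entries vanish. The magnetic phases $\alpha$ are independent centered Gaussians of variance $\sigma^2/n$, and $\sigma=0$ is the time-reversal invariant case.

Let $J=\bigoplus_j1_{\Lambda_j}\otimes J_j$ and $\Pi_\pm=(1\pm J)/2$. Writing $K$ also for $K\otimes1_n$, the secular function is

$$Z(E)=\det(\Pi_-+\Pi_+K)={\rm const}\cdot\det(1-iK)^n\,\det(1-JS).\tag{4}$$

The determinant raised to the power $n$ is that of one cell. The function $Z$ is real, because it is the determinant of the compression of $K$ to the range of $\Pi_+$.

Our first condition on the energy $E$ is irreducibility.

**(A)** *$K(E)$ is finite and invertible, and it maps no block subspace other than $0$ and $\mathbb C^\Lambda$ onto a block subspace.*

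If $KX=YK$ with $X,Y$ block diagonal, then $K$ maps each eigenspace of $X$ onto one of $Y$. Condition (A) therefore forces $X=Y$ to be a scalar.

### B. The Mean Level Density

Take ${\rm Im}\,z>0$ and glue cells along the infinite $d$-regular tree. Assign one vector of channel amplitudes to each junction, and add up the matrices $K(z)$ of all cells. The resulting bounded operator $\mathcal K$ has imaginary part bounded below by a positive constant.

Let $M_j$ be the Schur complement of a single branch onto its free opening $j$. Then $M=\bigoplus_j M_j$ is symmetric and analytic, with ${\rm Im}\,M>0$. The block of $\mathcal K^{-1}$ on a cell is $(K+M)^{-1}$, and its block on a junction is $(2M_j)^{-1}$. Hence

$$G=(K+M)^{-1},\qquad G_{jj}=(2M_j)^{-1}.\tag{5}$$

For a finite gluing, the analogue of $\mathcal K$ has determinant $2^{n\Lambda/2}Z$. Its inverse is uniformly approximated by polynomials, and with high probability all but $o(n)$ cells have tree neighbourhoods of any fixed radius. Thus $n^{-1}\partial_z\log Z\to{\rm Tr}\,\dot KG$ in probability. The mean level density per cell is

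$$\rho(E)=\limsup_{\epsilon\downarrow0}\ -\frac1\pi\,{\rm Im\,Tr}\,(\dot KG)(E+i\epsilon).\tag{6}$$

*A normal form.* Diagonalize ${\rm Re}\,M$ and ${\rm Im}\,M$ simultaneously by congruence, and rescale. This gives a real block diagonal $b$ with $b^TMb=e^{i\phi}$, where $\phi$ is diagonal with entries in $(0,\pi)$. Put

$$s=\sin\phi,\qquad K'=e^{-i\phi/2}\,b^TKb\,e^{-i\phi/2},\qquad \Gamma=(1-K')(1+K')^{-1}.\tag{7}$$

Passing to $\Gamma$ is a form of the Ihara–Bass reduction to non-backtracking paths [12]. The normalization and the use of $s$ follow the treatment of the matrix Dyson equation in [13].

Since $1+\Gamma=2e^{i\phi/2}b^{-1}Gb^{-T}e^{i\phi/2}$, Eq. (5) says that $\Gamma_{jj}=0$. Take the diagonal blocks of $-{\rm Im}\,G=G^\dagger({\rm Im}\,M+{\rm Im}\,K)G$ and use $\Gamma=\Gamma^T$. The result is

$$\sum_i\Gamma_{ij}^\dagger s_i\Gamma_{ij}\le s_j,\qquad \sum_j\Gamma_{ij}s_j\Gamma_{ij}^\dagger\le s_i,\tag{8}$$

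with equality when $K$ is real. The same relations hold for the complex conjugate $\bar\Gamma$.

*A norm test.* Suppose that matrices $B_{ij}$ and $P_j>0$ satisfy the two inequalities (8) in place of $\Gamma_{ij}$ and $s_j$. Let $\mathcal T(X)_i=\sum_jB_{ij}X_jB_{ij}^\dagger$. The map $\mathcal T^\dagger\mathcal T$ preserves positivity and satisfies $\mathcal T^\dagger\mathcal T(P)\le P$, so its powers are bounded. Being self-adjoint, it has norm at most one. Thus $\mathcal T$ is a contraction in $\|\cdot\|_2$.

Applying this to a direct sum shows that $X\mapsto\sum_jB_{ij}X_jB_{ij}'^\dagger$ is a contraction for any two such families. Taking $X$ of rank one shows that $\|\Gamma_{ij}\|\le1$.

*The real axis.* Let $E$ satisfy (A) and let $z\to E$. Define

$$\chi(K,M)=2^{-\Lambda}\det(K+M)/\sqrt{\det M}.\tag{9}$$

By (5), $\partial_z\log\chi(K(z),M(z))={\rm Tr}\,\dot KG$. So for fixed $z_0$ in the upper half plane, $\log|\chi(z)/\chi(z_0)|$ is the limit of $n^{-1}\log|Z(z)/Z(z_0)|$. Since $|Z(z)|\le\|K(z)\|^{n\Lambda/2}$ and $|Z(z_0)|\ge e^{-Cn}$, $\chi$ stays bounded.

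From (7),

$$|\det(1+\Gamma)|=|\chi\det b|^{-1},\qquad |\det(1-\Gamma)|=|\det K\,\det b\,/\chi| .$$

Both are bounded above, and their product is bounded below. Hence both are bounded below. It follows that $K'$, $K'^{-1}$ and $(\det b)^{\pm1}$ are bounded.

Suppose that $\|b\|\to\infty$ along a sequence. Divide $Kb=b^{-T}(b^TKb)$ by $\|b\|$ and pass to a subsequence. We get $K(E)b_0=b_1K_0$, where $K_0$ is invertible, $b_0$ and $b_1$ are block diagonal, and $b_0$ is singular but nonzero. Then $K(E)$ maps the range of $b_0$ onto that of $b_1$, contradicting (A). So $b^{\pm1}$, $M^{\pm1}$ and $G$ are bounded.

From now on $M$ denotes a limit point along a sequence realizing (6). It solves (5) at $E$. Let $N=\bigoplus_jN_j$ be the kernel of ${\rm Im}\,M$. For $v\in M_jN_j$, Eq. (5) gives

$$0=-v^\dagger({\rm Im}\,G)v=(Gv)^\dagger({\rm Im}\,M)(Gv).$$

Thus $GMN=N$, and therefore $KN=MN$. By (A), ${\rm Im}\,M$ is either zero or positive definite. If $\rho(E)>0$ it is positive definite, and (7) and (8) hold at $E$, with $s>0$ and with equality.

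Our second condition says that waves branch.

**(B)** *For all $i\neq j$, the blocks $G_{li}$ with $l\ne i,j$ have no common kernel.*

By (8), this gives a number $\gamma<1$ such that

$$\Gamma_{ij}s_j\Gamma_{ij}^\dagger\le\gamma s_i\quad\text{for all } i,j.\tag{10}$$

The following condition involves only $K$.

**(B′)** *There is no $u\neq0$ such that $u$ and $Ku$ are supported on the same two openings.*

It implies (B), because a vector $v$ in the common kernel would give such a vector $u=Gv$.

We now fix $E$ with (A), (B) and $\rho>0$. Replacing $K$ by $b^TKb$ multiplies both $Z$ and $\chi^n$ by $(\det b)^n$, so we may take $b=1$. For $E'$ near $E$, define $\Gamma(E')$ by (7) with $K(E')$, keeping $\phi$ fixed. Since $(1-J\Gamma)(1+K')=2(\Pi_-+\Pi_+K')$,

$$Z(E')=\chi(K(E'),M)^n\,\det\big(1-J\Gamma(E')\big).\tag{11}$$

Without an argument, $\Gamma$ and $\chi$ refer to $E$.

### C. The Average over Gluings

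We turn the sum over matchings into a Gaussian integral. Related representations occur in the study of graph covers and the Bethe approximation [14].

Let $E_a=E+\omega_a/(n\rho)$ for $a=1,\dots,r$. For each channel $\mu$, introduce Grassmann variables $\bar\psi_{\mu a},\psi_{\mu a}$, collected in a $2r$-vector $\Psi_\mu$. Let $F_j$ be the algebra generated by the variables of opening $j$. Declaring the monomials $\Psi_I$ orthonormal defines a bilinear form $(\cdot,\cdot)$ and a Hermitian product $\langle\cdot,\cdot\rangle$. We write $\wedge L$ for the extension of a linear map $L$ to monomials.

Expansion in minors gives

$$(e^{\bar\psi X\psi},e^{\bar\psi Y\psi})=\det(1+X^TY).\tag{12}$$

Hence $\prod_a\det(1-J\Gamma(E_a))$ is the pairing of a product over junctions with a product over cells. Each cell contributes $\exp\sum_a\bar\psi_a\Gamma(E_a)\psi_a$. A junction without flux, with variables $\Psi,\Psi'$ on its two sides, contributes

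$$\beta=e^{-\Psi^T\Omega\Psi'}=\sum_{I,I'}\beta_{II'}\Psi_I\Psi'_{I'} .$$

In degree $m$ the matrix $\beta$ is $(-1)^{m(m-1)/2}\wedge(-\Omega)$. In even degrees it equals $\wedge(i\Omega)$ and is real symmetric with $\beta^2=1$. In odd degrees it is antisymmetric with $\beta^2=-1$.

Let $\theta$ be complex conjugation followed by $\wedge(i\Omega)$. We call $x\in F_j$ *real* if it is even and $\theta x=x$. A standard Gaussian vector $x_j$ in the space of real elements has $\mathbb E\,x_jx_j^T=\beta$.

Let $\xi_j=\sum_{I\ {\rm odd}}\xi_{jI}\Psi_I$ have anticommuting Gaussian coefficients with covariance $-\beta$. Then $g_j=x_j+\xi_j$ is even, and $\mathbb E\,g_j(\Psi)g_j(\Psi')=\beta$. By Wick's theorem, the expectation of the product of $g_j$ over the $n$ cells is the sum of $\prod\beta$ over all matchings.

A flux acts on one side of $\beta$ as $e^{\pm i\alpha\mathcal N_j}$. Here $\mathcal N_j$ counts the $\bar\psi$ minus the $\psi$ in $F_j$. The two sides of $\beta$ carry opposite values of $\mathcal N_j$, so averaging over $\alpha$ puts a factor $e^{-\sigma^2\mathcal N_j^2/4n}$ on each side.

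With independent $g_1,\dots,g_d$ we obtain the exact formula

$$\Big\langle\prod_a\det(1-J\Gamma(E_a))\Big\rangle=\frac{\mathbb E\,p_n(g)^n}{((n-1)!!)^d},\qquad p_n(g)=(g_1\cdots g_d,\Phi_n),\tag{13}$$

where

$$\Phi_n=e^{-\sigma^2\sum_j\mathcal N_j^2/4n}\exp\sum_a\bar\psi_a\Gamma(E_a)\psi_a .$$

Write $p_n=p+p'/n+O(n^{-2})$. The leading term $p$ is the pairing with $\Phi=\exp\frac12\Psi^T(\Gamma\otimes\Omega)\Psi$.

Since $p_n$ is linear in each $g_j$, the lengths of the $x_j$ can be integrated out. Expand $p_n(x+\xi)^n$ in $\xi$. At most a fixed number $L$ of the $n$ factors can contain $\xi$, and choosing $l$ of them gives $\binom nl$. Each $\xi_j$ costs a factor $n^{-1/2}$, because $\mathbb E\|x_j\|^{n-m}\sim n^{-m/2}\,\mathbb E\|x_j\|^n$. So only the part $p^{(2)}$ of $p(x+\xi)$ that is quadratic in $\xi$ survives in the limit. Thus (13) equals

$$a_n\int_{\mathbb S}p_n(x)^{n-L}h_n(x)\,dx,\qquad h_n\to p^L\,\mathbb E_\xi\, e^{p^{(2)}/p}\ \text{ uniformly}.\tag{14}$$

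Here $\mathbb S$ is the product of the $d$ real unit spheres, and $a_n\sim{\rm const}\cdot n^{\dim\mathbb S/2}$. The limit of $h_n$ is a polynomial.

The spheres contain arbitrary many-fermion states, and their dimension is exponential in $r\Lambda_j$. We need all the global maxima of $|p|$ on them.

### D. An Inequality for Gaussian States

**Lemma.** *Let $A$ be an antisymmetric block matrix with $A_{jj}=0$. Suppose that $\sum_jA_{ij}P_jA_{ij}^\dagger\le P_i$ for some real positive definite matrices $P_j$. Let $\Phi_A=\exp\frac12\Psi^TA\Psi$. Then, for all parity-preserving operators $O_j\ge0$ on $F_j$,*

$$\langle\Phi_A,\,O_1\cdots O_d\,\Phi_A\rangle\le\prod_j\|O_j\|_2 .\tag{15}$$

The statement is in the spirit of Lieb's theorem on Gaussian maximizers and of the Clifford algebra inequalities of Carlen and Lieb [15].

*Proof.* By scaling $A$ and continuity, we may assume that the hypothesis holds with $\kappa P_i$ on the right, where $\kappa<1$.

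Let $c_\nu^\dagger$ be multiplication by $\Psi_\nu$. Add an auxiliary fermion $\tilde c_\nu$ for each $\nu$, and put

$$\Phi^\epsilon=\exp\Big(\tfrac12c^\dagger Ac^\dagger+\epsilon\sum_\nu c_\nu^\dagger\tilde c_\nu^\dagger\Big)1 .$$

For $\epsilon>0$ the reduced density matrix of this vector on the original fermions is positive definite.

Maximize $\langle\Phi^\epsilon,O\Phi^\epsilon\rangle$ over $O=\prod_jO_j$ with $\|O_j\|_2=1$, and call the maximum $\lambda_\epsilon$. As a function of one factor, this expression is ${\rm Tr}\,O_jH_j$, with $H_j$ positive definite and parity-preserving. So at a maximum $O_j=H_j/\lambda_\epsilon$, which is invertible. The unit vector $v=\lambda_\epsilon^{-1/2}O^{1/2}\Phi^\epsilon$ then satisfies

$$\langle v,Yv\rangle={\rm Tr}\,O_j^2Y\quad\text{for every even operator } Y \text{ on } F_j.\tag{16}$$

For a one-particle vector $f$ at opening $j$, let $c(f)=\sum_\nu\bar f_\nu c_\nu$, and define the positive quadratic form

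$$\Theta_j(f)={\rm Tr}\,O_j\,c(f)^\dagger O_j\,c(f)+{\rm Tr}\,O_j^3\,c(f)^\dagger O_j^{-1}c(f).$$

Now fix $f$ at opening $i$, and put $f_j=A_{ij}^T\bar f$. The relation $c\,\Phi^\epsilon=(Ac^\dagger+\epsilon\tilde c^\dagger)\Phi^\epsilon$ becomes $Bv=Wv$, where

$$B=O_i^{1/2}c(f)O_i^{-1/2},\qquad W=\sum_{j\ne i}O_j^{1/2}c(f_j)^\dagger O_j^{-1/2}+\epsilon\sum_\nu\bar f_\nu\tilde c_\nu^\dagger .$$

Odd operators at different openings anticommute, so $W^\dagger W+WW^\dagger$ has no cross terms. By (16),

$$\|Wv\|^2+\|W^\dagger v\|^2=\sum_j\Theta_j(f_j)+\epsilon^2\|f\|^2 .$$

The first term on the left equals $\|Bv\|^2$, which is the first term of $\Theta_i(f)$.

To bound the second term, take $Y=O_i^2B^\dagger O_i^{-2}$. It anticommutes with $W$, so

$$\langle W^\dagger v,Yv\rangle=-\langle v,YBv\rangle=-{\rm Tr}\,O_i^4B^\dagger O_i^{-2}B=-\|Yv\|^2 .$$

By the Cauchy–Schwarz inequality, $\|W^\dagger v\|^2\ge\|Yv\|^2$. The latter is the second term of $\Theta_i(f)$. We have shown that

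$$\Theta_i(f)\le\sum_j\Theta_j(f_j)+\epsilon^2\|f\|^2 .$$

Let $\delta$ be the maximum of $\Theta_j(f)/f^\dagger P_jf$ over $j$ and $f$. Since the $P_j$ are real, $\sum_jf_j^\dagger P_jf_j\le\kappa f^\dagger P_if$. Hence $\delta\le\kappa\delta+C\epsilon^2$, and $\delta=O(\epsilon^2)$.

Because $O_j^{-1}\ge1$, it follows that ${\rm Tr}\,O_j^3c_\nu^\dagger c_\nu=O(\epsilon^2)$ for every $\nu$ at opening $j$. So each $O_j$ tends to the projector on the vacuum, and $\lambda_\epsilon\to1$. Since $\Phi^\epsilon\to\Phi_A$, this proves (15). ∎

By (8), the lemma applies to $A=\Gamma\otimes\Omega$ with $P=s\otimes1$. Taking $O_j=\bar x_jx_j^T$ gives

$$|p|\le1\quad\text{on }\mathbb S,\ \text{for every } r .\tag{17}$$

### E. The Saddle Point Manifolds

*Construction.* Let $\eta_{\mu a}$ denote $\bar\psi_{\mu a}\psi_{\mu a}$ and also multiplication by it. Put

$$R_a=\exp\Big[-i\sum_\mu\phi_\mu(\eta_{\mu a}+\eta_{\mu a}^\dagger)\Big].$$

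In each channel, $R_a$ sends $1\mapsto\cos\phi-is\eta$ and $\eta\mapsto-is+\eta\cos\phi$, and it fixes $\psi$ and $\bar\psi$. It is unitary and symmetric. It preserves $\beta$, whose factor for one channel and one index $a$ is $1-\bar\psi\psi'-\bar\psi'\psi-\eta\eta'$. It commutes with $\theta$, because $\theta\eta=-\eta$.

For diagonal $X$, the operator $e^{\sum X_\mu\eta_\mu}$ replaces $\Gamma$ by $\Gamma+X$ in $e^{\bar\psi\Gamma\psi}$. By (12), its transpose replaces $\Gamma$ by $\Gamma(1+X\Gamma)^{-1}$ and multiplies by $\det(1+X\Gamma)$. These operators generate $SL_2$ in each channel. Hence $R_a$ replaces $\Gamma$ by $(\cos\phi\,\Gamma-is)(\cos\phi-is\Gamma)^{-1}$ and multiplies by $\det(\cos\phi-is\Gamma)$. Inserting (7), we find

$$R_a\,e^{\bar\psi_a\Gamma\psi_a}=\frac{\bar\chi}{\chi}\,e^{\bar\psi_a\bar\Gamma\psi_a},\qquad \big(R_a1,\,e^{\bar\psi_a\Gamma(E')\psi_a}\big)=\frac{\overline{\chi(K(E'),M)}}{\chi(K(E'),M)} .\tag{18}$$

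So $y^{(k)}=R_1\cdots R_k1$ is a point of $\mathbb S$ with $p(y^{(k)})=(\bar\chi/\chi)^k$. By (17) it maximizes $|p|$.

The group $Sp(2r)$ acts on all the $F_j$ by $\wedge u$. It commutes with $\theta$ and preserves $\beta$ and $p$. The vector $y^{(k)}$ is a polynomial in the sums $\sum_{a\le k}\eta_{\mu a}$, so it is fixed by the stabilizer of $\mathcal P_k$. We therefore obtain maximizers

$$y(\mathcal P)=(\wedge u)\,y^{(k)},\qquad \mathcal P=u\mathcal P_ku^{-1}.$$

The one-particle density matrix of $y_j(\mathcal P)$ is $s_j^2\otimes\mathcal P$. Hence these points form an embedded copy of $\mathcal G_{k,r}$. Changing the signs of the $y_j$ gives $2^d$ disjoint copies.

*Non-degeneracy.* By (18), we may replace $y^{(k)}$ by $1$ if we also replace $\Gamma\otimes1_{2r}$ by

$$\mathbf\Gamma=(\bar\Gamma\otimes1_{2k})\oplus(\Gamma\otimes1_{2r-2k}).$$

Then no nonconstant term of $\Phi$ involves just one opening. The terms involving only openings $i$ and $j$ have the coefficient matrix $\beta\cdot\wedge(-\mathbf\Gamma_{ij})$.

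Let $T$ be the block operator with $T_{ij}=\wedge\mathbf\Gamma_{ij}$, acting in positive degrees. Write $x_j=\sqrt{1-\|\zeta_j\|^2}+\zeta_j$, with $\zeta_j$ real and orthogonal to $1$. Then

$$\frac{p(x)}{p(y^{(k)})}=1-\tfrac12\|\zeta\|^2+\tfrac12\langle\zeta,T\zeta\rangle+O(\zeta^3),\qquad \mathbb E_\xi\,e^{p^{(2)}/p}\Big|_{\zeta=0}=\det(1-T_{\rm odd})^{1/2}.\tag{19}$$

The second formula uses $\mathbb E\,e^{\xi^TX\xi/2}=\det(1-XC)^{1/2}$ for covariance $C=-\beta$, with $X=\beta T$ and $\beta^2=-1$.

By (8) and (10), a tensor product of $l$ factors $\Gamma_{ij}$ or $\bar\Gamma_{ij}$, divided by $\gamma^{(l-1)/2}$, passes the norm test with $P=s^{\otimes l}$. Regard a tensor of degree $m\ge2$ as a matrix with $m-1$ row indices and one column index. The test gives $\|T\|\le\gamma^{(m-2)/2}$ in degree $m$.

In degree one, $T=\mathbf\Gamma$, and $\det(1-\Gamma)\neq0$ because $K$ is invertible. So the determinant in (19) does not vanish. The real part of the quadratic form in (19) is nonpositive, and it vanishes only if $\zeta$ has degree two and $T\zeta=\zeta$.

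In degree two, fix the two indices in $\mathbb C^{2r}$. The equation $T\zeta=\zeta$ becomes

$$X_i=\sum_j\Gamma'_{ij}X_j\Gamma_{ij}''^\dagger,\qquad \Gamma',\Gamma''\in\{\Gamma,\bar\Gamma\}.$$

Here $\Gamma'=\Gamma''$ exactly when one index is among the first $2k$ and the other is not. Put $X_j=Y_js_j$. The equalities (8) give

$$\sum_{i,j}\big\|s_i^{1/2}(\Gamma'_{ij}Y_j-Y_i\Gamma''_{ij})s_j^{1/2}\big\|_2^2=2\,{\rm Tr}\,sYsY^\dagger-2\,{\rm Re\,Tr}\,sXY^\dagger=0 .$$

Hence $\Gamma'Y=Y\Gamma''$. Up to complex conjugation there are two cases.

- If $\Gamma'=\Gamma''=\Gamma$, then $K\,e^{-i\phi/2}Ye^{i\phi/2}=e^{i\phi/2}Ye^{-i\phi/2}K$. By (A), $Y$ is a scalar.
- If $\Gamma'=\Gamma$ and $\Gamma''=\bar\Gamma$, then $K\,e^{-i\phi/2}Ye^{-i\phi/2}=e^{i\phi/2}Ye^{i\phi/2}K$. By (A), $Y=\lambda e^{i\phi}=\lambda e^{-i\phi}$ for some scalar $\lambda$. Since $s>0$, we get $Y=0$.

The null space therefore has real dimension at most $2k(2r-2k)=\dim\mathcal G_{k,r}$, so it is exactly the tangent space. Each copy of $\mathcal G_{k,r}$ is a non-degenerate manifold of maxima. In particular, it is a connected component of the set of maximizers. This holds for every $r$.

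*There are no other maximizers.* We double the number of determinants, adapting the rotation idea of Lieb [15]. Use $\Gamma$ for the first $r$ determinants and $\bar\Gamma$ for the last $r$, whose variables we call $\Psi'$.

To an even element $U=\sum U_{II'}\Psi_I\Psi'_{I'}$, associate the parity-preserving operator $\hat U$ on $F_j$ given by $\hat U_{I'I}=U_{II'}$ for even $I$ and $\hat U_{I'I}=iU_{II'}$ for odd $I$. Then $\|\hat U\|_2=\|U\|$. The complex conjugate of $\wedge(i\Omega)$ differs from it by the parity sign. It follows that $U$ is real exactly when $\hat U$ commutes with $\theta$.

In the product $U_1\cdots U_d$, moving all $\Psi'$ to the right gives the sign $(-1)^{o(o-1)/2}$, where $o$ is the number of openings with odd $I$. Only even $o$ contribute to the pairing, and then the sign is $i^o$. Therefore

$$\big(U_1\cdots U_d,\ \Phi(\Psi)\bar\Phi(\Psi')\big)=\langle\Phi,\hat U_1\cdots\hat U_d\,\Phi\rangle .\tag{20}$$

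For any operator $V$, with $|V|=(V^\dagger V)^{1/2}$, we have $|\langle\Phi,V\Phi\rangle|^2\le\langle\Phi,|V|\Phi\rangle\langle\Phi,|V^\dagger|\Phi\rangle$. Together with (15), this shows that $\hat U_j\mapsto|\hat U_j|$ maps real maximizers of the modulus of (20) to real maximizers. This map is continuous, and it sends a product $x\otimes x'$ of even unit vectors to $x\otimes\bar x$.

Let $x$ be any maximizer for $r$ determinants, and put $R'=R_{r+1}\cdots R_{2r}$. Then $x\otimes1$ is a maximizer for $2r$ determinants, all with $\Gamma$. Rotations in $Sp(4r)$ connect it to $1\otimes x$.

Apply $R'^{-1}$ to this path, then the absolute value map, then $R'$. The result is a path of maximizers from $x\otimes R'\bar x$ to $1\otimes R'1$. The endpoint lies on $y(\mathcal G_{r,2r})$, which is a connected component. So $x\otimes R'\bar x=y(\mathcal P)$ for some $\mathcal P$.

The one-particle density matrix of a product of two even vectors is block diagonal. Hence $\mathcal P=\mathcal P'\oplus\mathcal P''$ and $y(\mathcal P)=y(\mathcal P')\otimes y(\mathcal P'')$. Since $x_j$ and $y_j(\mathcal P')$ are real unit vectors, $x_j=\pm y_j(\mathcal P')$. Our list of maximizers is therefore complete.

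### F. The Correlation Functions

Near the maximizers, $(p_n/p)^n\to e^{p'/p}$ uniformly. We evaluate $p'/p$ at $y(\mathcal P)$.

*Energy shifts.* They insert the factor $\frac1{2\rho}\Psi^T(\dot\Gamma\otimes\hat\omega\Omega)\Psi$. Moving $\wedge u$ across the pairing replaces $\hat\omega\Omega$ by $u^T\hat\omega\Omega u$ and $y(\mathcal P)$ by $y^{(k)}$. Terms coupling different indices $a$ then vanish by parity, and terms with $a>k$ vanish against the vacuum.

By (18), each $a\le k$ contributes its coefficient times

$$\partial_{E'}\log(\bar\chi/\chi)=-2i\,{\rm Im\,Tr}\,\dot KG=2\pi i\rho .$$

These coefficients add up to ${\rm Tr}\,\hat\omega\mathcal P/2\rho$.

*Fluxes.* If $y_j$ is replaced by any even $f$, then $p$ is multiplied by $\langle y_j,f\rangle$. This holds at the vacuum, and is carried to $y(\mathcal P)$ by the unitaries $R_a$ and $\wedge u$. So the fluxes contribute $-\frac{\sigma^2}4\sum_j\|\mathcal N_jy_j\|^2$.

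The operator $\mathcal N_j$ is generated by $\tau$, and $i\tau$ lies in the Lie algebra of $Sp(2r)$. The part of $u^{-1}\tau u$ that commutes with $\mathcal P_k$ annihilates $y^{(k)}$. The remaining part moves one particle from a mode with occupation $s_\mu^2$ to an empty mode. Thus

$$\|\mathcal N_jy_j\|^2={\rm Tr}\,s_j^2\ \|(1-\mathcal P)\tau\mathcal P\|_2^2=\tfrac18\,{\rm Tr}\,s_j^2\ \|[\tau,Q]\|_2^2 .$$

Altogether,

$$\frac{p'}p=i\pi\,{\rm Tr}\,\hat\omega\mathcal P-\frac{t^2}{16}\|[\tau,Q]\|_2^2,\qquad t^2=\frac{\sigma^2}2\,{\rm Tr}\big[({\rm Im}\,M)M^{-1}({\rm Im}\,M)\bar M^{-1}\big].\tag{21}$$

The last trace is ${\rm Tr}\,s^2$, written in a form independent of $b$.

We now apply Laplace's method to (14). Away from the maximizers the integrand is exponentially small. Near each manifold, rescale the normal coordinates by $n^{-1/2}$. By non-degeneracy the integrand is dominated by a Gaussian, so the limit can be taken under the integral.

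The normal Gaussian integral and the determinant in (19) are nonzero, and by symmetry they are constant along the manifold. The $2^d$ sign copies contribute equally, since $n$ is even. After multiplication by $a_n$, the manifold $\mathcal G_{k,r}$ contributes at order $n^{2k(r-k)}$. For $r=2q$, the term $k=q$ dominates.

It remains to restore the factors $\chi_a=\chi(K(E_a),M)$ of (11). Since $\partial_{E'}\arg\chi=-\pi\rho$,

$$\prod_a\chi_a^n\cdot\Big(\frac{\bar\chi}{\chi}\Big)^{qn}=\prod_a|\chi_a|^n\;e^{-\frac{i\pi}2{\rm Tr}\,\hat\omega}\,(1+o(1)).$$

The phase turns $i\pi{\rm Tr}\,\hat\omega\mathcal P$ into $\frac{i\pi}2{\rm Tr}\,\hat\omega Q$. We have proved our main result.

**Theorem.** *Let $E$ satisfy (A), (B) and $\rho(E)>0$. For every $q\ge1$ there is a constant $\mathcal A_q>0$, independent of $\omega_a$ and $\sigma$, such that as $n\to\infty$ through even values*

$$\Big\langle\prod_{a=1}^{2q}Z\Big(E+\frac{\omega_a}{n\rho}\Big)\Big\rangle=\mathcal A_q\,n^{2q^2}\prod_{a=1}^{2q}|\chi_a|^n\,\Big[I_q(\omega_1,\dots,\omega_{2q};t)+o(1)\Big].\tag{22}$$

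*The error is uniform for bounded real $\omega_a$ and $\sigma$, and $t$ is given by (21). In particular,*

$$C_n(\omega)\longrightarrow C(\omega;t).\tag{23}$$

The constant is nonzero by the derivation, and positive because $Z$ is real. When $\sum_a\omega_a=0$ we have $\prod_a|\chi_a|^n=|\chi|^{2qn}(1+o(1))$, which gives (23). For the same reason, (23) is unchanged if $Z$ is multiplied by the $n$-th power of a smooth nonvanishing function of energy. By (4), it therefore also holds for the real form of $\det(1-JS)$, the normalization used in [1].

The quantity ${\rm Tr}\,s_j^2$ is the Landauer transmission between the two halves of the tree through a junction of type $j$. So $t^2$ is the sum, over all junctions, of the transmission times the mean square magnetic phase.

## IV. Application to Billiards

Take as the cell the unit square with quarter discs of radius less than $1/2$ removed at its corners. This is a fundamental domain of the Sinai billiard. The four straight sides are the openings, and the arcs carry Dirichlet conditions. The argument below also covers any bounded connected Lipschitz cell, in any dimension, with $d\ge4$ flat openings at positive distances from each other.

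Choose $m$ real, linearly independent mode functions $w_\mu\in H^1_0$ on each opening. Let $u_\mu$ solve $(\Delta+z)u_\mu=0$ with boundary value $w_\mu$, and put

$$K_{\mu\nu}(z)=\int\big(z\,u_\mu u_\nu-\nabla u_\mu\cdot\nabla u_\nu\big).$$

By Green's formula, ${\rm Im}\,K$ is ${\rm Im}\,z$ times a Gram matrix, so $K$ is a reaction matrix in our sense.

The glued Hamiltonian is defined by the form $\int|\nabla u|^2$ on functions whose trace on every junction lies in the span of the modes. This is the usual mode-matching truncation. Away from the Dirichlet eigenvalues of the cell, its eigenvalues are the zeros of $Z$.

*The hypotheses hold generically.* The symmetric matrices that violate (A) form an algebraic set, because block subspaces of given dimensions form a projective variety. To see that this set is proper, take $K=1+\epsilon B$ with small $\epsilon\ne0$. Let $B$ be symmetric, with $B_{1j}=1$ for $j>1$, with $B_{23}$ a nilpotent Jordan block, and with all other blocks on or above the diagonal zero.

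If $K$ maps a block subspace $N$ onto a block subspace, that image contains $N$ and so equals it. Then all the $N_j$ coincide and are invariant under $B_{23}$ and $B_{23}^T$. Hence $N$ is zero or the whole space.

Condition (B′) asks that certain $(d-2)m\times2m$ submatrices be injective, which is generic for $d\ge4$. So there is a nonzero polynomial $\mathcal D$ such that $\mathcal D(K)\neq0$ implies (A) and (B′).

Now $-K(0)$ is the Gram matrix of the modes in the Dirichlet form of their harmonic extensions. Choose the modes one opening at a time. The modes already chosen define linearly independent functionals on the next opening $j$, because a harmonic function with zero Cauchy data there vanishes identically. So the blocks $K_{ij}(0)$ with $i<j$ can be prescribed freely. By adding functions orthogonal to all the modes chosen so far, we can also add any positive matrix to $-K_{jj}(0)$.

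At each step the new entries thus range over an open set. Hence $\mathcal D(K(0))$ is a nonzero polynomial in the modes, and it is nonzero on an open dense set of them. For such modes the meromorphic function $\mathcal D(K(z))$ has only isolated zeros.

*There are energies with $\rho>0$.* For $J_0=\bigoplus_j(\pm1_{\Lambda_j})$, consider

$$f_{J_0}(z)=\det(1-J_0\Gamma(z))=\det\big(1-J_0(M-K)G\big),$$

with the $z$-dependent $M$ of Section III B. These functions are analytic in the upper half plane, and bounded because $\|\Gamma_{ij}\|\le1$.

If $\rho$ vanished almost everywhere, they would have real boundary values, and so would be constant. Choose $J_0$ equal to $+1$ on opening 1 only. Then

$$\frac{f_{J_0}f_{-J_0}}{f_1f_{-1}}=\frac{\det K_{11}\,\det K_{\rm rest}}{\det K}$$

would be constant, where $K_{\rm rest}$ is the principal block of the other openings.

At $z=0$ this ratio exceeds one, by Fischer's inequality and the nonvanishing of the off-diagonal blocks. As $z\to-\infty$ it tends to one, because the off-diagonal blocks decay while $-K(z)\ge-K(0)$. This is a contradiction, so $\rho>0$ on a set of positive measure.

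**Corollary.** *For every $m$ and an open dense set of mode functions, the glued Sinai billiards satisfy (22) and (23) at all energies with $\rho(E)>0$ outside a discrete set. These energies form a set of positive measure.*

## V. Conclusion

The autocorrelation formula of KKS was obtained for Gaussian matrices, and their dynamical derivation did not reach the orthogonal case. Equation (22) proves it for ensembles built from a fixed deterministic scatterer with any finite number of channels. It covers the orthogonal case, the whole crossover, and every even order. The number of cells supplies the large parameter that was missing in [4], and inequality (15) rules out competing saddle points.

The result concerns the average over gluings, with $n\to\infty$ at fixed energy and fixed number of channels. It does not treat the energy average for a single billiard as $\hbar\to0$, nor junctions with infinitely many modes.
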